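\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Col}{\mathcal{C}}

\title{Cayley Graphs, Graph Minors, and WQO}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Thomas conjectured that the countable graphs are well-quasi-ordered by the minor relation. We prove this for the Cayley graphs of all finitely generated groups with respect to all finite generating sets. More generally, we prove it for the connected locally finite graphs on which some group acts with finitely many orbits and finite stabilizers. This settles the locally finite case of a conjecture of Georgakopoulos and Hamann. No bound is imposed on the degree, on the treewidth, or on the number of vertices needed to separate two ends. The proof describes the families of disjoint rays in such a graph by finite invariants, which determine when two partial minor models can be glued together. We also observe that, if infinite generating sets are allowed, the statement for Cayley graphs is equivalent to the full conjecture of Thomas.
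\end{abstract}

\section{Introduction}

Many classes of graphs can be described by a finite list of forbidden minors. The oldest example is planarity, where the list consists of $K_5$ and $K_{3,3}$. For finite graphs such a list exists for every minor-closed class, because Robertson and Seymour \cite{GM20} proved that every infinite sequence of finite graphs has a term that is a minor of a later one. In this paper we extend their theorem to a large family of infinite graphs.

\paragraph{Well-quasi-ordering infinite graphs.}
Nash-Williams \cite{NW} proved that infinite trees are well-quasi-ordered. Thomas showed that arbitrary infinite graphs are not \cite{Tho88}, but that for each fixed $k$ the graphs of treewidth at most $k$ are \cite{Tho89}. He conjectured that all countable graphs are well-quasi-ordered by minors. This is open. By a theorem of Georgakopoulos \cite{Geo}, its restriction to rayless graphs is already equivalent to the conjecture that finite graphs are better-quasi-ordered.

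\paragraph{Cayley graphs.}
Georgakopoulos and Hamann \cite[Section 5]{GH} conjectured that the countable Cayley graphs are well-quasi-ordered by minors. They showed that the one-ended locally finite vertex-transitive graphs form just two classes under mutual minor containment. The structure of locally finite quasi-transitive graphs with no infinite clique minor was determined by Esperet, Giocanti, and Legrand-Duchesne \cite{EGL}.

Call a graph \emph{periodic} if it is connected and locally finite, and some group acts on it with finitely many vertex orbits and finite vertex stabilizers. Connected finite graphs are periodic, and so is the Cayley graph of any group with respect to a finite generating set.

\begin{theorem}\label{main}
The periodic graphs are well-quasi-ordered by the minor relation. In particular, so are the locally finite Cayley graphs.
\end{theorem}

It follows that every minor-closed property is characterized, among locally finite Cayley graphs, by the exclusion of finitely many of them. We do not treat infinite generating sets. Proposition~\ref{infgen} shows that this case is the whole of Thomas' conjecture.

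\paragraph{Gluing models along rays.}
A periodic graph with no infinite clique minor has a tree-decomposition into finite and one-ended parts. We model the parts separately, and represent each adhesion set by a family of disjoint rays to one end of the host. Two such models can be glued, after an automorphism, when their families of rays have matching \emph{colours} (Section~\ref{framework}).

Along a sequence of graphs, both the size of the adhesion sets and their number at one part may be unbounded. In Section~\ref{limits} we pass to more and more highly connected portions of the graphs, in the manner of K\v{r}\'i\v{z}'s proof of the gap theorem \cite{Kriz}. In the limit, the permutations of rays that preserve a colour form groups of one of three types. Sections~\ref{planar} and~\ref{finite} model the infinite and the finite parts, and Section~\ref{proof} completes the proof. The use of ray graphs, and of the permutations obtained by rerouting rays, follows Bowler et al.\ \cite{Ubi}.

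\section{Background concepts}

In this section we collect the known results that we use. We write $[t]=\{1,\dots,t\}$.

\subsection{Order theory}

\paragraph{Well-quasi-orderings.}
A quasi-ordering is a \emph{well-quasi-ordering} (wqo) if every sequence $x_1,x_2,\dots$ has $i<j$ with $x_i\leqslant x_j$. Finite products of wqos are wqos. So are the finite subsets of a wqo, where $X\leqslant Y$ means that each element of $X$ is below some element of $Y$. We fix a non-principal ultrafilter on $\mathbb N$, and ``almost all'' refers to it.

\paragraph{Permutation patterns.}
Let $\pi\in\Sym(t)$ and let $\iota\colon[r]\to[t]$ be increasing. Write $\pi\iota=\iota'\pi'$ with $\iota'$ increasing and $\pi'\in\Sym(r)$. Then $\pi'$ is a \emph{pattern} of $\pi$.

\begin{proposition}[Atkinson and Beals \cite{AB}; see {\cite[Theorem 3.1]{Leh}}]\label{AB}
Let $H_t\leq\Sym(t)$, $t\geq1$, be groups whose union is closed under taking patterns. Then one of the following holds for all large $t$.
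\begin{enumerate}
\item (Symmetric type.) $H_t=\Sym(t)$.
\item (Cyclic type.) $H_t$ is generated by the rotation $(1\,2\cdots t)$, possibly with the reversal.
\item (Linear type.) $H_t$ consists of the permutations of the first $a$ and of the last $a'$ points, or $a=a'$ and $H_t$ is generated by these and the reversal.
\end{enumerate}
The numbers $a,a'$ and the presence of the reversal do not depend on $t$.
\end{proposition}

\begin{lemma}\label{basis}
In this situation there is $r_0$ such that, for all large $t$, a permutation of $[t]$ lies in $H_t$ whenever all its patterns of length at most $r_0$ lie in $\bigcup_r H_r$.
\end{lemma}
\begin{proof}
Let $H^r_t$ consist of the permutations of $[t]$ whose patterns of length at most $r$ lie in the given groups. A pattern of a product is a product of patterns, so Proposition~\ref{AB} applies to each family $H^r$. These families decrease with $r$, and their orders are eventually $t!$, $2t$, $t$, or constant. Hence there is $r_0$ such that all $H^r$ with $r\geq r_0$ eventually agree with one family $K$ from the list. For large $t$, each element of $K_t$ is a pattern of an element of $K_n$, for every $n\geq t$. Choosing $n$ with $K_n=H^t_n$ gives $H^{r_0}_t=K_t\subseteq H_t$.
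\end{proof}

\subsection{Graph theory}

A \emph{model} of $H$ in $G$ is a family of disjoint connected \emph{branch sets} witnessing that $H$ is a minor of $G$. A \emph{neighbourhood} of an end $\omega$ is the component of $G-X$ in which $\omega$ lives, for a finite set $X$. We write $\overline U=V(G)\setminus U$.

\paragraph{Patchworks.}
Fix an integer $s$ and a wqo of labels. A \emph{patchwork} is a finite hypergraph in which each edge is a tuple of at most $s$ distinct vertices and carries a label and a \emph{patch}, that is, a set of partitions of its vertices. A patch is \emph{free} if it contains all partitions. It is \emph{robust} if, for any disjoint sets $X,Y$ of equally many of its vertices, it contains a partition into a perfect matching between $X$ and $Y$ and singletons. The \emph{skeleton} is the graph obtained by turning all edges into cliques.

A \emph{simulation} of a patchwork in another maps the vertices $v$ to disjoint non-empty vertex sets $\eta(v)$. It maps the edges injectively to edges of the same length and no smaller label, so that the image of $(v_1,\dots,v_t)$ has its $x$-th vertex in $\eta(v_x)$. Finally, one must be able to choose a partition from the patch of each unused edge so that every $\eta(v)$ is a component of the graph obtained by turning the chosen classes into cliques.

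\begin{proposition}[Robertson and Seymour]\label{patch}
An infinite sequence of patchworks has a term that is simulated in a later one, provided that
\begin{enumerate}
\item[(a)] all patches are free \cite[Section 1]{GM23}, or
\item[(b)] all patches are robust and, for some $p$, no skeleton has a $K_p$ minor \cite[Section 10]{GM20}.
\end{enumerate}
\end{proposition}

Simulation of free patchworks is transitive, so they form a wqo. Roots are encoded by edges of length one with reserved labels.

\paragraph{Cliques, walls, and two paths.}
The \emph{torso} of $X\subseteq V(G)$ is the graph on $X$ in which two vertices are adjacent if they are adjacent in $G$ or have neighbours in a common component of $G-X$.

\begin{proposition}\label{tools}
The following hold for finite graphs $G$.
\begin{enumerate}
\item[(a)] \cite[Section 5]{GM13} For every $s$ there is $q_0$ with this property. Let $Z\subseteq V(G)$, $|Z|\leq s$, and take a model of a clique of order at least $q_0$. If no separation $(A,B)$ of order less than $|Z|$ has $Z\subseteq A$ and a branch set in $B\setminus A$, then $G$ has a model of $K_{|Z|}$ rooted at $Z$.
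\item[(b)] \cite{GM13,KTW} For all $q,b$ there is $w$ with this property. Let $G$ have maximum degree at most $b$, treewidth at least $w$, and no $K_q$ minor. Then there are a separation $(A,B)$ and a cyclic order on $A\cap B$ such that $G[B]$ has no two disjoint paths that meet $A\cap B$ exactly in their ends and have interlacing ends. Moreover, some $x\in B$ and $y\in A$, both at distance more than $b$ from $A\cap B$, are joined by three internally disjoint paths.
\item[(c)] \cite{Sey,Tho80} If $x_1,\dots,x_4$ are distinct and $G$ has no disjoint $x_1$--$x_3$ and $x_2$--$x_4$ paths, then there is $X\supseteq\{x_1,\dots,x_4\}$ with planar torso such that each component of $G-X$ has at most three neighbours.
\end{enumerate}
\end{proposition}

Part (b) is the Flat Wall Theorem. The apex vertices have boundedly many neighbours, so two large disjoint flat subwalls avoid these neighbours, and $x$ and $y$ are central branch vertices of the two subwalls.

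\paragraph{Quasi-transitive graphs.}
A separation distinguishes two ends \emph{efficiently} if it separates them and has minimum order with this property.

\begin{proposition}\label{qt}
Let a group $\Gamma$ act with finitely many orbits on a connected locally finite graph $G$ with no infinite clique minor.
\begin{enumerate}
\item[(a)] $G$ is accessible \cite{EGL}. Hence it has a $\Gamma$-invariant tree-decomposition of finite adhesion, with finitely many orbits of tree edges, that distinguishes all ends efficiently \cite[Theorem 6.4]{HLMR}. The stabilizer of each node acts on its part with finitely many orbits \cite[Lemma 3.13]{EGL}.
\item[(b)] $G$ has a $\Gamma$-invariant tree-decomposition of adhesion at most three whose torsos are planar or have bounded treewidth \cite[Theorem 4.3]{EGL}.
\item[(c)] If $G$ is one-ended, it contains a subdivision of the full hexagonal grid \cite{GH}.
\end{enumerate}
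\end{proposition}

\section{The linkage framework}\label{framework}

Throughout this section, $G$ is a periodic graph with no infinite clique minor, and $\Gamma$ is a group witnessing periodicity. Our goal is a criterion for gluing models inside $G$.

\subsection{Clusters}

Take the decomposition $(T,(V_u))$ of Proposition~\ref{qt}(a), and contract all edges that distinguish no two ends efficiently. Let $W_e$ be the adhesion set of an edge $e$, and call $|W_e|$ its \emph{order}. Each vertex lies in finitely many sets $W_e$. Indeed, these have bounded diameter, and a separation with two non-empty strict sides is induced by finitely many edges.

Each end of $G$ lives at a node or at an end of $T$, and distinct ends live at distinct places. A node with a finite part has finite degree. An infinite part converges to a single end, and its torso is one-ended.

\begin{definition}[Cluster]
A \emph{$t$-cluster} is a component of the forest obtained from $T$ by deleting the edges of order less than $t$. It is \emph{trivial} if it is a single node. For an edge $e$ of order $t$, let $S(e)$ be the $t$-cluster containing $e$.
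\end{definition}

We speak of the ends of a cluster $S$, meaning the ends of $G$ that live in it, and write $\Gamma_S$ for its stabilizer. Two ends lie in the same $t$-cluster exactly when no set of fewer than $t$ vertices separates them. Each edge $e$ has an end of $S(e)$ on each side. The group $\Gamma_S$ has finitely many orbits on the nodes and edges of $S$, and it contains $\Gamma_{S'}$ for every cluster $S'\subseteq S$.

Let $S$ be non-trivial and fix a vertex $o$. Ends $\omega,\omega'$ are \emph{dual} if there are $\gamma_n\in\Gamma_S$ with $\gamma_no\to\omega$ and $\gamma_n^{-1}o\to\omega'$. In this case the following standard convergence property holds for all neighbourhoods $U$ of $\omega$ and $U'$ of $\omega'$:
\begin{equation}\label{conv}
\gamma_n\overline{U'}\subseteq U\quad\text{for all large }n.
\end{equation}
To see this, shrink $U,U'$ so that they are cut off by connected finite sets $X,X'$. For large $n$ the connected set $\gamma_n\overline{U'}$ avoids $X$ and contains $\gamma_nX'\subseteq U$.

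\begin{lemma}\label{dual}
Any two distinct ends of $S$ are dual. If some end is dual to itself, or $S$ has at least three ends, then all pairs are dual. In the latter case $S$ has infinitely many ends.
\end{lemma}
\begin{proof}
The ends in the closure of $\Gamma_So$ are exactly the ends of $S$. Indeed, this orbit stays at bounded distance from the adhesion sets of $S$, and each end of $S$ is a limit of such sets or of the part where it lives. By compactness each end of $S$ is dual to some end. The set of dual pairs is symmetric, closed, and invariant under $\Gamma_S\times\Gamma_S$.

Suppose that $\Gamma_S$ fixes no end of $S$. Then every orbit of ends has two points, so it is dense by \eqref{conv}. Hence all pairs are dual. If there are three ends, \eqref{conv} also shows that none is isolated.

Suppose now that an end $\xi$ of $S$ is fixed. By \eqref{conv}, every dual pair contains $\xi$. It suffices to show that $S$ has two ends, since then both are fixed and the dual pairs are the pairs of distinct ends. An end living at a node of $S$ is dual to itself, so it would be $\xi$. Then $\Gamma_S$ would fix that node and $S$ would have just one end. So $S$ is a locally finite tree without leaves. Orient it away from $\xi$. If it has three ends, every node is at bounded distance from a node of degree at least three. So the number of descendants of an edge $e$ at depth $n$ tends to infinity. An element of $\Gamma_S$ mapping one of these to another fixes $e$. There are finitely many orbits, so the stabilizer of the finite set $W_e$ is infinite. This contradicts periodicity.
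\end{proof}

\subsection{Arms and bundles}

A \emph{$t$-arm} is a tuple of $t$ disjoint rays to one end. A \emph{cone} for it is a neighbourhood $U$ of that end such that each ray meets $\overline U$ in a non-empty initial segment. The last vertices of these segments are the \emph{exits}. Every neighbourhood of the end contains a cone. A \emph{$t$-bundle} is a tuple of $t$ disjoint double rays between two distinct ends, and its two \emph{tails} are arms.

A \emph{rung} of an arm or bundle is a path between two of its members that avoids the others. Two rays are adjacent in the \emph{ray graph} of an arm if every cone contains a rung between them. As cones are connected, the ray graph is connected.

The tails of a $t$-arm can be exchanged for those of any other $t$-arm at the same end, in some order. For this, take $t$ disjoint finite connected sets far out, each meeting all $2t$ rays, and apply Menger's theorem. Distinct ends of a $t$-cluster are joined by a $t$-bundle \cite{Hal}. Thus \emph{any two $t$-arms at distinct ends of a $t$-cluster are, up to order and finite initial segments, the tails of a bundle}.

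\begin{lemma}\label{tripod}
If $x,y_1,y_2,y_3$ are distinct ends of a $3n$-cluster, there are three disjoint $n$-bundles, one from $x$ to each $y_i$.
\end{lemma}
\begin{proof}
Take $3n$-bundles from $x$ to the three ends, with a common tail at $x$. Cut them at the exits of four small cones, and send flow $1/3$ along each resulting path. Every vertex carries at most one unit, and the cone at each $y_i$ receives $n$ units. By integrality there are disjoint paths with the same totals. Add the tails again.
\end{proof}

\begin{definition}[Joinable arms]
Let $\alpha,\beta$ be $t$-arms at ends of a non-trivial $t$-cluster $S$. They are \emph{joinable} if, for all cones $U$ for $\alpha$ and $U'$ for $\beta$, there are $\gamma\in\Gamma_S$ with $\gamma\overline{U'}\subseteq U$ and $t$ disjoint paths with interiors in $U\cap\gamma U'$, the $x$-th of which joins the $x$-th exits of $\alpha$ and $\gamma\beta$.
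\end{definition}

It suffices to check arbitrarily small cones. The relation is symmetric and ignores finite initial segments. It is unchanged when either arm is translated by $\Gamma_S$, or both are reordered in the same way.

Suppose that $\beta$ is part of a subgraph $D$ that meets a cone $U'$ only in the rays of $\beta$. Joinability then places a translate of $D-U'$ inside any prescribed cone of $\alpha$ and feeds the rays of $\alpha$ into it. We call this \emph{extending $\alpha$ through $D$}.

\begin{lemma}\label{sep}
Every cone $U$ for a $t$-arm contains a neighbourhood $U^\circ$ of its end with the following property. Let $|Y|<t$ and let $Q$ be a path in $G-Y$ from $\overline U$ to $U^\circ$. Then $Q$ has a vertex $v\in U\setminus U^\circ$ after which it stays in $U$, and which is joined to an exit by a path in $G-Y$ with interior in $U\setminus U^\circ$.
\end{lemma}
\begin{proof}
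Successively choose neighbourhoods $U\supseteq U_1\supseteq\dots\supseteq U_t$ and disjoint finite connected sets $N_1,\dots,N_t\subseteq U$ with $N(U_x)\subseteq N_x$. Let $U^\circ\subseteq U_t$ avoid all $N_x$. The set $Y$ misses some $N_x$ and some ray, and this ray reaches $N_x$ before entering $U_x$. Let $v$ be the last vertex of $Q$ outside $U_x$.
\end{proof}

\begin{lemma}\label{join}
The following hold for $t$-arms in a non-trivial $t$-cluster $S$.
\begin{enumerate}
\item If the ends of $\alpha$ and $\beta$ are dual, then $\alpha$ is joinable with a reordering of $\beta$.
\item The two tails of a bundle are joinable.
\item If $\alpha$ and $\alpha'$ are joinable with a common arm, they are joinable with the same arms.
\end{enumerate}
\end{lemma}
\begin{proof}
For 1, take cones $U,U'$ whose complements each contain a neighbourhood of an end of $S$. By \eqref{conv} some $\gamma\in\Gamma_S$ maps the complement of $U'^\circ$ into $U^\circ$. Let $|Y|<t$. All ends of $S$ live in one component of $G-Y$, so $G-Y$ has a path from $\overline U$ to $\gamma\overline{U'}$. Apply Lemma~\ref{sep} to $\alpha$, and then to $\gamma\beta$ and the reversed remainder of this path. This gives a path in $G-Y$ between the two sets of exits, with interior in $U\cap\gamma U'$. Menger's theorem now proves 1.

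Form a digraph on the pairs $(\alpha,+)$ and $(\alpha,-)$. It has an arc $(\alpha,+)\to(\beta,-)$ if $\alpha,\beta$ are joinable, and an arc $(\beta,-)\to(\alpha,+)$ if they are the tails of a bundle. Suppose that $(\alpha,+)\to(\beta,-)\to(\alpha',+)\to(\beta',-)$. Extend $\alpha$ through the bundle, and join the result to $\beta'$ inside a cone at its new end. This shows that $\alpha$ and $\beta'$ are joinable. Hence $(\alpha,+)$ reaches $(\beta,-)$ only if $\alpha$ and $\beta$ are joinable.

By 1, Lemma~\ref{dual}, and the existence of bundles, for each arc $x\to y$ there is $\pi\in\Sym(t)$ such that $y$ reaches $x\pi$. Then $x\pi^n$ reaches $x\pi^{n+1}$ for all $n$, so $y$ reaches $x$. Thus reachability is symmetric, which proves 2 and 3.
\end{proof}

\subsection{Colours and realizations}

\begin{definition}[Colour]
The \emph{colour} of a $t$-arm in a non-trivial $t$-cluster is the set of arms joinable with it. For a colour $c$, let $c^*$ be the common colour of the members of $c$.
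\end{definition}

By Lemma~\ref{join}, $*$ is an involution, and arms of colours $c,d$ are joinable exactly when $d=c^*$. Colours are $\Gamma_S$-invariant. Reordering defines an action of $\Sym(t)$ on them. It has one orbit, or two orbits exchanged by $*$, and it has one orbit if $S$ has at least three ends.

For an injection $\iota\colon[r]\to[t]$, the sub-arm $\alpha\iota$ has a colour in the $r$-cluster containing $S$. Corresponding sub-arms of joinable arms are joinable. So this colour depends only on the colour $c$ of $\alpha$. We denote it by $c\iota$, and we have $(c\iota)^*=c^*\iota$.

For an edge $e=uv$ of $T$, let $\alpha(u,e)$ be an arm indexed by $W_e$ whose rays start in $W_e$, otherwise lie strictly on the side of $v$, and go to an end of $S(e)$. Such arms are the halves of bundles. Any choices of $\alpha(u,e)$ and $\alpha(v,e)$ form a bundle, so they are joinable. In particular, their colours do not depend on the choices.

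\begin{definition}[Realization]
Let $G'$ be another periodic graph with no infinite clique minor. A \emph{realization} of a node $u$ in $G'$ consists of a model of $G[V_u]$ and, for each edge $e$ at $u$, an arm $\beta(u,e)$ indexed by $W_e$ with a cone. The cones must be disjoint from each other and from the model. The exit indexed by $x$ must lie in the branch set of $x$.
\end{definition}

\begin{lemma}\label{glue}
If all nodes have realizations in $G'$, and $\beta(u,e)$ and $\beta(v,e)$ are joinable for every edge $e=uv$, then $G$ is a minor of $G'$.
\end{lemma}
\begin{proof}
Root $T$ and place the realizations recursively. For a child $v$ of $u$, translate the complement of the cone of $\beta(v,e)$ into the cone of the placed copy of $\beta(u,e)$. Add the joining paths to the corresponding branch sets. Each placed model lies outside its own cones, and each family of paths lies in the intersection of two facing cones. These regions are pairwise disjoint. The nodes whose parts contain a given vertex form a subtree, so the union of its branch sets is connected.
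\end{proof}

\section{Limits of a bad sequence}\label{limits}

Until the end of Section~\ref{proof}, suppose that $G_1,G_2,\dots$ are periodic and none is a minor of a later one. After dropping the first term, none has an infinite clique minor.

\subsection{A chain of clusters}

We choose clusters $S^i_1\supseteq S^i_2\supseteq\cdots$, where each $S^i_t$ is a $t$-cluster of $G_i$ defined for almost all $i$. The chain stops when $S^i_t$ is trivial for almost all $i$. Otherwise, number the at most $2\cdot t!$ colours of $S^i_t$.

Consider the numbered colours at all levels up to $t$, with their involutions and the maps $c\mapsto c\iota$, and record which of these clusters have exactly two ends. There are finitely many possibilities, so one occurs for almost all $i$. Call these indices \emph{$t$-generic}. For all of them we identify the colours of $S^i_t$ with one set $\Col_t$.

Let $i,j$ be $(k-1)$-generic. A $k$-cluster $R\subseteq S^i_{k-1}$ \emph{embeds} in $G_j$ if its nodes have realizations in $G_j$ such that:
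\begin{itemize}
\item the two arms of each edge of $R$ are joinable;
\item if $u\in R$ and $e$ is an edge at $u$ of order $t<k$, then $\beta(u,e)$ has its end in $S^j_t$ and has the colour of $\alpha(u,e)$.
\end{itemize}

\begin{lemma}\label{chain}
The chain can be chosen so that, for each of its levels $k$ and almost all $i$, the cluster $S^i_k$ fails to embed in $G_j$ for almost all $j$.
\end{lemma}
\begin{proof}
For $k=1$ take the whole tree and apply Lemma~\ref{glue}. Suppose that $S^i_k$ is non-trivial, and let $i,j$ be $k$-generic. If all $(k+1)$-clusters in $S^i_k$ embed in $G_j$, then so does $S^i_k$, because the two arms of an edge of order $k$ receive colours $c$ and $c^*$. Whether such a cluster embeds depends only on its orbit under $\Gamma_{S^i_k}$, and there are finitely many orbits. So for almost all $i$ one of them fails for almost all $j$. Let it be $S^i_{k+1}$.
\end{proof}

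If the chain stops, define $s$ so that its last level is $s+1$. We next define $s$ for an infinite chain.

\subsection{The type of an infinite chain}

There are colours $c_t\in\Col_t$ with $c_t\iota=c_r$ for all increasing $\iota\colon[r]\to[t]$. Indeed, Ramsey's theorem applied to a colour of high level gives arbitrarily long finite sequences of this kind, and K\H{o}nig's lemma gives an infinite one. An arm of colour $c_t$ is \emph{standard}, and so is a bundle with a standard tail.

Let $H_t$ be the stabilizer of $c_t$. If $\pi\in H_t$ and $\pi\iota=\iota'\pi'$, then $c_r=c_t\pi\iota=c_r\pi'$. So these groups are closed under patterns, and the chain has one of the types of Proposition~\ref{AB}. Let $a$ now denote the larger block size in the linear type, and $0$ otherwise. Fix an odd $t_0\geq\max\{r_0,2a+7\}$ such that Proposition~\ref{AB} and Lemma~\ref{basis} apply to all $t\geq t_0-1$.

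The number of orbits on $\Col_t$ is non-decreasing, and once the clusters have two ends they continue to do so. Choose $s\geq3t_0$ so that neither feature changes from level $s$ on.

\begin{lemma}\label{determine}
For $t\geq s$, a colour $d\in\Col_t$ is determined by the colours $d\iota$ with $\iota\colon[s]\to[t]$.
\end{lemma}
\begin{proof}
Two colours with the same restrictions lie in one orbit, by the choice of $s$. After reordering, and applying $*$ if necessary, they are $c_t$ and $c_t\pi$. All patterns of $\pi$ of length $s$ then lie in $H_s$, so $\pi\in H_t$ by Lemma~\ref{basis}.
\end{proof}

\begin{lemma}\label{jump}
Let $t\geq t_0$, let $i$ be $t$-generic, and let a standard $t$-bundle in $S^i_t$ have a rung between its members $x<y$, where $y\neq x+1$. In the cyclic type, $(x,y)=(1,t)$. In the linear type, $y\leq a+1$ or $x\geq t-a$.
\end{lemma}
\begin{proof}
Follow member $x$ up to the rung and continue along member $y$. This gives a $(t-1)$-bundle. In increasing order its tails have colours $c_{t-1}^*$ and $c_{t-1}$. The bundle matches them by a cycle on the positions $x,\dots,y-1$. By Lemma~\ref{join} this cycle belongs to $H_{t-1}$, and the claim follows from Proposition~\ref{AB}.
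\end{proof}

Every arm is a tail of a bundle, so the same restrictions hold for the edges of the ray graph of an arm of colour $c_t$ or $c_t^*$. In the linear type it also follows that \emph{the middle member of a standard $t_0$-bundle separates the lower members from the upper ones in $G_i$}.

\subsection{Faithful realizations}

\begin{definition}[Faithful realization]
Let $i,j$ be $s$-generic. A realization in $G_j$ of a node $u\in S^i_s$ is \emph{faithful} if, for each edge $e$ at $u$, of order $t$ say, $\beta(u,e)$ has its end in $S^j_t$, and its sub-arms with at most $s$ rays have the same colours as the corresponding sub-arms of $\alpha(u,e)$.
\end{definition}

For $s=0$ the tree is a single node, and a faithful realization is just a model.

Consider a sequence of nodes $u_n$ in the trees of graphs $G_{i_n}$. If the chain stops, call it \emph{fast} when $i_n$ is $s$-generic and $u_n$ is the only node of $S^{i_n}_{s+1}$. If the chain is infinite, call it \emph{fast} when $u_n\in S^{i_n}_{k_n}$, the index $i_n$ is $k_n$-generic, and $k_n\geq s$ is sufficiently large in terms of $u_1,\dots,u_{n-1}$. We require $k_n$ to exceed the orders of all edges at these nodes, and one further bound given in Lemma~\ref{finnode}. Subsequences of fast sequences are fast. In the next two sections we show that in a fast sequence some $u_m$ has a faithful realization in a later $G_{i_n}$.

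\section{Planar parts}\label{planar}

In this section we describe the parts that are planar up to separations of order three. All infinite parts are of this kind.

\subsection{Frames}

A \emph{frame} of $G$ is a $3$-connected planar torso $P$ of a vertex set such that every component of $G-V(P)$ has at most three neighbours. A path of $G$ has a \emph{trace} in $P$, formed by its vertices in $P$. Conversely, disjoint paths of $P$ lift to disjoint paths of $G$. The ends of $P$ are the ends of $G$ that live in no component of $G-V(P)$.

If a torso has all these properties except $3$-connectivity, and has an end $\omega$ with three disjoint rays, we obtain a frame by passing to the $3$-connected component of its block and Tutte decompositions \cite{DSS} in which $\omega$ lives. This step is canonical.

A frame, together with its ends, has an essentially unique embedding in the sphere \cite{RT}. After orienting the sphere, the traces of the rays of an arm at an end of $P$ have a cyclic order around that end. By planarity, rays adjacent in the ray graph are consecutive. As the ray graph is connected,
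\begin{equation}\label{ham}
\text{the ray graph has a Hamiltonian path that follows the cyclic order.}
\end{equation}

A $4$-cluster is \emph{crossed} if, for each of its $4$-arms and each cone for that arm, all three pairings of the exits are realized by disjoint paths through the cone.

\begin{lemma}\label{dichotomy}
If a non-trivial $4$-cluster $S$ is not crossed, then all its ends are ends of one frame.
\end{lemma}
\begin{proof}
Let $\alpha$ and $U$ witness that $S$ is not crossed. Take a $4$-bundle in $S$ with tails $\beta,\beta'$ such that $\beta$ is joinable with $\alpha$. Exhaust $G$ by finite subgraphs $X_n$. Extending $\alpha$ through the bundle, with a cone for $\beta$ that avoids $X_n$, gives $\gamma_n$ with $\gamma_nX_n\subseteq U$. It also gives four disjoint rays from the exits through $U$ that end in $\gamma_n\beta'$. Apply Proposition~\ref{tools}(c) to the union of $\gamma_nX_n$ and long initial segments of these rays. This yields a set $Y_n$ containing the exits.

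Let $Y$ consist of the vertices $v$ with $\gamma_nv\in Y_n$ for almost all $n$. Every component of $G-Y$ has at most three neighbours, and the torso of $Y$ is planar, since a violation would have a finite witness. The end of $\beta'$ lives in no such component. Otherwise a finite connected set avoiding $Y$ would meet all four rays of $\beta'$, and for almost all $n$ its image would lie in a component with four neighbours in $Y_n$. Pass to the $3$-connected component of this end. Three vertices cannot separate it from another end of $S$.
\end{proof}

\subsection{Diagrams}

Let $u$ be a node, and let $\omega$ be an end of a frame $P$ that lies in the $4$-cluster of $u$ and is not the end of any arm $\alpha(u,e)$. Remove $\omega$ from the sphere to obtain a plane.

Each vertex lies inside only finitely many triangles of $P$, because $\omega$ has four disjoint rays. So we may delete the interiors of the maximal triangles and assume that every triangle bounds a face. This leaves a frame. For a clique $Q$ of $P$, let $K_Q$ be the union of the components of $G-V(P)$ with neighbourhood $Q$. By $3$-connectivity, $P$ has $|Q|$ disjoint rays from $Q$ to $\omega$.

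Call an arm $\alpha(u,e)$ \emph{outer} if its end is an end of $P$, and \emph{inner} otherwise. An inner arm has at most three rays, since its end lives in some $K_Q$ and $Q$ separates it from $\omega$. Cut each ray of an outer arm at its first vertex in $P$. Cut each inner arm at the exits of a cone that lies, with its exits, inside $K_Q$ and strictly beyond $e$. Let $F_u$ be the union of $G[V_u]$ and all these initial segments.

If $K_Q$ meets $F_u$, the \emph{flap} at $Q$ consists of $Q$ and the vertices and edges of $F_u$ in or incident with $K_Q$. It is finite. We view it as a free patchwork, rooted at $Q$ in positive cyclic order. It has one additional edge for each inner arm, formed by the exits and labelled with the colour. Any partition of at most three exits is realized inside the cone. Hence a simulation of one flap in another gives a rooted model inside $K_Q\cup Q$ that sends inner arms to inner arms of the same colours.

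The \emph{diagram} of $u$ is the following plane graph. Start with the vertices of $F_u$ in $P$ and the edges of $F_u$ between them. For each flap add a \emph{special} vertex in a face next to $Q$ and join it to $Q$, using a new leaf for each vertex of $Q$ outside $F_u$. For each outer arm add its end as a special vertex, joined to the cut points along the traces of the rays. These traces otherwise avoid $F_u$ and each other, so there are no crossings.

\subsection{Infinite parts}

Let $V_u$ be infinite, with end $\omega$ and stabilizer $\Gamma_u$. Every connected locally finite graph on which $\Gamma_u$ acts with finitely many orbits and finite stabilizers is quasi-isometric to the torso of $V_u$, so it is one-ended. Applying Proposition~\ref{qt}(c) to such a subgraph of $G$ shows that $\omega$ contains a grid. By Proposition~\ref{qt}(b), $\omega$ is therefore an end of a $\Gamma_u$-invariant frame $P$. We form the diagram of $u$ with respect to $\omega$. It is locally finite and has no accumulation point in the plane.

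Let $\Gamma^+$ be the orientation-preserving subgroup of $\Gamma_u$, of index at most two. Choose the arms and their cuts as $\Gamma^+$-translates of finitely many. Then $F_u$ lies in a connected $\Gamma_u$-invariant subgraph $L$ that meets $P$ and has finitely many orbits. The graph $L$ converges to $\omega$, and there are finitely many flaps up to $\Gamma^+$. By Proposition~\ref{qt}(c), the subgraph of $P$ induced by the vertices of $L$ contains a subdivided hexagonal grid $W$. It converges to $\omega$, so after a homeomorphism it is the usual tiling of the plane.

\begin{lemma}\label{wall}
Let $D$ be a locally finite plane graph without accumulation points, with an independent set of special vertices. Assign to each special vertex $z$ a flap of $u$ or a sub-arm of an outer arm of $u$. Match the edges at $z$ bijectively with its roots or rays, preserving cyclic order.

Then $G$ has a model of $D$ minus its special vertices, and there are $\gamma_z\in\Gamma^+$, with the following properties. For each edge $zx$, the branch set of $x$ contains the translate of the matching root, or the first vertex of a tail of the translated ray. Otherwise, these tails and the sets $\gamma_zK_Q$ avoid the model and each other. The translated arms belong to distinct edges of $T$. Beyond each edge at $u$ lie only finitely many vertices of the model and the translated flaps.
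\end{lemma}
\begin{proof}
We first prepare sites in $W$. Translate a flap or sub-arm with $d$ roots or rays far towards $\omega$. For a flap, let its \emph{core} be $Q$ together with its special vertex, and take $d$ disjoint rays in $P$ from $Q$ to $\omega$. For a sub-arm, complete it to a bundle to $\omega$ and take traces. Let the core consist of tails of these traces inside the face of $W$ containing the end of the sub-arm. In both cases the core meets boundedly many faces of $W$, and $d$ disjoint rays lead from it to $\omega$.

Choose $d$ nested cycles of $W$ around the core, crossed by $d$ disjoint radial paths of $W$ that leave the outermost cycle at $d$ \emph{pegs}. A set of fewer than $d$ vertices misses one ray, one cycle, and one radial path. So inside the outermost cycle there are $d$ disjoint paths from the core to the pegs. By planarity they preserve cyclic order. Discard the rest of $W$ in this disc, and call the disc a \emph{site}. Each flap and each sub-arm thus has arbitrarily remote sites, of bounded size in the tiling.

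Exhaust the plane of $D$ by nested discs whose boundaries cross finitely many edges and avoid the vertices, with at most one special vertex in each annulus. Model the annuli one after another, between concentric cycles of $W$. A finite plane graph can be routed in a sufficiently thick annulus of the grid with prescribed attachments on its inner boundary and at one remote site. We take each site so remote that its arms belong to new edges of $T$.

The subgraph of $P$ that we have used, including the tails in the cores, has no triangle. So its edges among the neighbours of a component $K$ of $G-V(P)$ form a star. If this star has an edge, add $K$ to the branch set of its centre. This lifts the model to $G$, with the actual tails inside the branch sets. No component of a chosen $K_Q$ is added, as no edge inside $Q$ is used.

Finally, apart from tails, shrink each branch set to a finite connected set that still meets $W$. The branch sets and flaps now all meet $L$, and the flaps lie in $L$. Only finitely many of them meet a given set $W_e$, and $L$ has only finitely many vertices beyond $e$. This gives the last property.
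\end{proof}

\begin{lemma}\label{infnode}
In a fast sequence of nodes with infinite parts, some $u_m$ has a faithful realization in $G_{i_n}$ with $m<n$.
\end{lemma}
\begin{proof}
Let $t\leq s$. All positively ordered $t$-sub-arms of the outer arms of one node have the same colour. To see this, apply Lemma~\ref{wall} to two special vertices joined by $t$ paths of length two. It gives a bundle between a translate of any such sub-arm and a translate of the reverse of any other.

Choose $m<n$ such that three conditions hold. Each flap of $u_m$ is simulated in a flap of $u_n$. The largest outer arm of $u_n$ is at least as large as every outer arm of $u_m$. The colours just described agree whenever they are defined for $u_m$.

Apply Lemma~\ref{wall} to $u_n$ and the diagram of $u_m$, using the dominating flaps and sub-arms of the largest outer arm. Insert the rooted models of the flaps. This gives a model of $F_{u_m}$ with arms of the right colours. By the last two properties in the lemma, the arms have disjoint cones avoiding the model. An arm with $t$ rays comes from an edge of order at least $t$ at $u_n\in S^{i_n}_t$, so its end lies in that cluster. Add the initial segments of the rays to the branch sets.
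\end{proof}

\section{Finite parts}\label{finite}

We would like to treat a finite part as a patchwork with one edge for each arm. There are three difficulties. The patches need not be free, the skeleton may have large clique minors, and the arms may be arbitrarily large. We deal with the first two for small arms, and then turn to large arms.

\subsection{Cliques in the skeleton}

A \emph{router} is a finite connected graph with distinguished vertices of degree one, its \emph{terminals}, and at least one other vertex. We require that any two disjoint pairs of terminals can be joined by two disjoint paths. We also require that any two disjoint sets of equally many terminals can be linked by disjoint paths, in some order. The second condition lets us convert a linkage between two sets in a skeleton into one that runs through routers, possibly with a different pairing.

\begin{lemma}\label{skeleton}
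For all $s,b,q$ there is $p$ with the following property. Take a hypergraph with edges of size at most $s$ whose skeleton has a $K_p$ minor. Replace each edge by a router on at most $b$ vertices whose terminals are the vertices of that edge. Then the resulting graph has a $K_q$ minor.
\end{lemma}
\begin{proof}
For a large $n$, the skeleton contains a subdivision of the cubic graph obtained from $K_n$ by expanding each vertex to a cycle. It consists of cycles $C_x$ and connecting paths $P_{xy}$, which we call \emph{elements}, with index sets $\{x\}$ and $\{x,y\}$. Assign each edge of the skeleton to a hyperedge containing it. Two elements \emph{conflict} if they use edges assigned to the same hyperedge. By Ramsey's theorem, we may assume that a conflict between elements with disjoint index sets depends only on the relative order of their indices.

Suppose first that there are no such conflicts. Then elements with disjoint index sets give disjoint connected subgraphs of the incidence graph, which is a minor of the graph with routers. Choose $q$ indices, and a further private index $z(v,w)$ for each ordered pair of them. The $q$ sets $C_v\cup\bigcup_wP_{v\,z(v,w)}$ are disjoint and connected. For $x=z(v,w)$ and $y=z(w,v)$, the connected set $C_x\cup P_{xy}\cup C_y$ meets exactly the sets of $v$ and $w$, and these connecting sets are disjoint. This gives a $K_q$ minor.

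Otherwise some pattern of indices always conflicts. Taking the indices from consecutive blocks, we find $N$ red and $N$ blue elements with disjoint index sets such that each red one conflicts with each blue one. Here $N$ is as large as we please. Close each path to a cycle by means of a private third index. We obtain $2N$ disjoint cycles.

Let $E$ be the multigraph whose vertices are the hyperedges they use. Each vertex on one of the cycles gives an edge of $E$, joining the hyperedges of its two cycle edges. Delete loops. All degrees of $E$ are even. The unions of the $r$-th red and the $r$-th blue cycle give $N$ pairwise intersecting connected sets in $E$, with each vertex in at most $s$ of them. So $E$ has treewidth at least $N/s-1$.

Let $E'$ be the union of the routers of $V(E)$, each restricted to the terminals that are edges of $E$ at it. This graph has maximum degree at most $b$ and contains $E$ as a minor. Suppose that it has no $K_q$ minor, and take $(A,B)$, $x$, and $y$ from Proposition~\ref{tools}(b). Terminals have degree two in $E'$, so $x$ and $y$ are inner vertices of routers $h\subseteq B\setminus A$ and $h'\subseteq A\setminus B$. The three $x$--$y$ paths show that every edge cut of $E$ between $h$ and $h'$ has at least three edges. By parity it has at least four. So $E$ has four edge-disjoint $h$--$h'$ paths, and $E'$ has four disjoint paths from terminals of $h$ to terminals of $h'$. Stop them at $A\cap B$ and pair them crosswise inside $h$. This is a contradiction.
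\end{proof}

\subsection{Pieces}

Let $i$ be $s$-generic. A \emph{piece} of $G_i$ is a finite connected subgraph $F$ with finitely many disjoint arms $\alpha_0,\alpha_1,\dots$ at distinct ends, subject to the following conditions.
\begin{itemize}
\item Each ray meets $F$ exactly in its first vertex, its \emph{terminal}.
\item The arms $\alpha_0$ and $\alpha_1$ both have the largest number $r$ of rays. The other arms are \emph{ordinary}.
\item Each $t$-arm has its end in $S^i_{\min\{t,s\}}$.
\item Any set of at most $s$ terminals of $\alpha_0$ is linked in $F$ to any equally large set of terminals of another arm.
\end{itemize}
The last condition can always be arranged by adding finite parts of bundles to $F$ and shortening the rays. We call the first $\min\{r,s\}$ terminals of $\alpha_0$ the \emph{pins}.

A \emph{copy} of the piece in $G_j$, for $s$-generic $j$, is a finite model of $F$ with corresponding arms at distinct ends. Their rays start in the branch sets of the terminals and otherwise avoid the model and each other. Each $t$-arm must have its end in $S^j_{\min\{t,s\}}$.

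\begin{observation}\label{rigid}
If the sub-arm at the pins keeps its colour in a copy, then so does every sub-arm with at most $s$ rays.
\end{observation}
\begin{proof}
Each prescribed linkage gives a bundle both in $G_i$ and in $G_j$. By Lemma~\ref{join}, if one of its tails keeps its colour, so does the other. Pass in this way from the pins to all other arms, and from $\alpha_1$ back to $\alpha_0$.
\end{proof}

\begin{lemma}\label{pieces}
Let $F_1,F_2,\dots$ be pieces whose ordinary arms have at most $s$ rays and carry weights in $\mathbb N$. Then for some $m<n$ there is a copy of $F_m$ in the graph of $F_n$ that preserves the colours of all sub-arms with at most $s$ rays. Up to initial segments, its arms are sub-arms of distinct arms of $F_n$. The arms $\alpha_0,\alpha_1$ go to $\alpha_0,\alpha_1$, and ordinary arms go to ordinary arms of no smaller weight.
\end{lemma}
\begin{proof}
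We may assume that the sub-arms at the pins all have the same size and colour. By Observation~\ref{rigid}, it suffices to map pins to pins in order.

View each piece as a hypergraph. Besides the edges of $F$, it has an edge on the terminals of each ordinary arm, labelled with the weight. Labelled edges of length one mark each individual pin, the other terminals of $\alpha_0$, and the terminals of $\alpha_1$. Choose disjoint cones for the arms that avoid $F$ and the other arms. A simulation yields a copy whenever the partitions at unused edges can be realized along the corresponding rays and cones. This is automatic for arms with at most three rays. By Lemma~\ref{dichotomy}, we may pass to a subsequence for which one of the following two cases holds.

\medskip\noindent
\emph{Case 1: each piece has no ordinary arm with four or more rays, or its cluster $S_4$ is crossed.}

The rays and the cone of an ordinary arm contain a router on its terminals. The first router condition holds by assumption. The second follows from Menger's theorem, using many disjoint connected sets meeting all rays. Applying Proposition~\ref{patch}(a) to graphs rooted at the neighbours of the terminals, there are finitely many minor-minimal routers with at most $s$ terminals. So each arm provides a router on at most $b$ vertices as a rooted minor, where $b\geq2s+1$ depends only on $s$. Put $q=q_0+b+2s$.

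Consider one piece. Call a level $t$ \emph{rich} if, for every $t$-arm in $S_t$ and every cone for it, the cone and its exits contain a model of $K_t$ rooted at the exits. If every level up to the number of pins is rich, all patches are free. If this happens infinitely often, Proposition~\ref{patch}(a) applies. So assume it never does. Let $t$ be the least level that is not rich, and let $Z$ be a set of $t$ pins. Call an ordinary arm \emph{high} if it has at least $t$ rays.

Suppose that the skeleton has a $K_q$ model and a separation $(A,B)$ of order less than $t$, with $Z\subseteq A$ and a branch set in $B\setminus A$. Choose the separation of minimum order for this model. Delete $B\setminus A$ and replace all hyperedges meeting it by one new hyperedge on $A\cap B$. No high arm is removed, because its terminals are linked to $Z$ by $t$ disjoint paths. By Proposition~\ref{tools}(a), the skeleton of the removed portion has a clique model rooted at $A\cap B$. Repeat this as long as possible.

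In the reduced hypergraph, each new edge stands for a rooted free patchwork made of original edges. We use this patchwork as its label, and by Proposition~\ref{patch}(a) these labels lie in a wqo. Every edge other than a high arm provides in $G$ a clique minor rooted at its vertices. Give such edges the free patch. Give each high arm the robust patch of partitions realized by its router.

We claim that the reduced skeleton has no $K_p$ minor, with $p$ from Lemma~\ref{skeleton}. Otherwise apply that lemma, using a clique with pendant terminals as the router of each free edge. We obtain a $K_q$ model. As $q>b$, all its branch sets contain vertices of the skeleton. It induces $K_q$ models in the skeleton and in $G$ whose branch sets contain these same vertices.

Let $Y\subseteq V(G)$ with $|Y|<t$. Choose $t$ branch sets in $G$ that avoid $Y$, and a skeleton vertex in each. Since the reduction has stopped, these vertices are linked to $Z$ in the skeleton, and hence in $G$. Append the rays at $Z$. One of the $t$ resulting rays avoids $Y$. So the branch sets avoiding $Y$ lie in the component of $G-Y$ that contains the ends of $S_t$. This property is invariant under $\Gamma_{S_t}$.

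Now take any $t$-arm in $S_t$ with a cone $U$, shrunk so that $\overline U$ contains a neighbourhood of another end of $S_t$. Translate the clique model into $U^\circ$. By Lemma~\ref{sep}, no set of fewer than $t$ vertices separates the exits, within the cone, from a branch set that it avoids. Proposition~\ref{tools}(a), applied in a large finite subgraph, shows that $t$ is rich. This contradiction proves the claim.

Proposition~\ref{patch}(b) now gives a simulation between two reduced hypergraphs. Expanding the labels gives the copy.

\medskip\noindent
\emph{Case 2: in each graph the ends of $S_4$ are ends of a frame, and there are at least four pins.}

Lengthen the initial segments so that the terminals of all arms with at least four rays lie in the frame. Replace each ordinary arm with $t\geq4$ rays by an artificial \emph{collar}. This is a cylindrical grid with $t$ rings and $t$ radial paths, with a \emph{centre} adjacent to the innermost ring. The radial paths are attached to the terminals in the cyclic order of the arm. Label the centre with $t$ and the weight, and give collar edges a label of their own.

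Proposition~\ref{patch}(a) gives $m<n$ and a simulation that sends centres to centres with the same $t$. Realize the partitions at the unused arms with at most three rays. We obtain a model of $F_m$ with its collars in a graph $\widehat F$, which consists of $F_n$, its collars, and the rays and cones just used. Let $X$ consist of the frame vertices and collar vertices of $\widehat F$. The components of $\widehat F-X$ have at most three neighbours. The torso of $X$ is planar, since each collar can be drawn around the end of its arm.

Fix a collar of $F_m$, and let $z$ be the centre to which its centre is sent. We claim that the image of each ring separates $z$ from the pins of $F_n$. Otherwise we get a $K_5$ model from three arcs of the ring, the part of the model inside the ring, and the part outside it extended by a path. If all five sets met $X$, their traces would form a $K_5$ model in the planar torso. The last two sets meet $X$. So some arc lies in a component $K$ of $\widehat F-X$, and each of the last two sets contains a neighbour of $K$.

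Four radial paths continue disjointly in $F_m$ to pins. The image of one of these four paths avoids $N(K)$ and meets $X$, so it avoids $K$. Thus the ring has one branch set inside $K$ and one outside $K\cup N(K)$. Its image therefore contains two further neighbours of $K$. This is impossible, and the claim follows.

Let $Y$ be the union of the branch sets outside this collar. It is connected and contains the pins. In $\widehat F$ there are $t$ paths from $z$ to the pins that share only $z$. Each meets all $t$ ring images before its first vertex in $Y$. A set of fewer than $t$ vertices other than $z$ misses one such path, one ring image, and one radial image. By Menger's theorem there are $t$ paths from $z$ to the branch sets of the $t$ terminals, sharing only $z$ and otherwise avoiding $Y$. Add them, without $z$, to these branch sets, and discard the image of the collar.

Do this for each collar in turn. Afterwards every branch set meets $F_n$, because of the edge labels. So at each used collar of $F_n$, the $t$ branch sets reaching its centre contain one terminal each. Delete that collar and restore its arm. In each unused collar the model induces a non-crossing partition of the terminals. By \eqref{ham} the rays and the cone contain arbitrarily long grids attached to the terminals in cyclic order, so they realize this partition. This removes all collars and gives the copy.
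\end{proof}

\subsection{Large arms}

\begin{lemma}\label{finnode}
In a fast sequence of nodes with finite parts, some $u_m$ has a faithful realization in $G_{i_n}$ with $m<n$.
\end{lemma}
\begin{proof}
For $s=0$ this is the theorem of Robertson and Seymour. Otherwise, the largest order of an edge at a node $u$ of the sequence is attained twice, since each edge $e$ has ends of $S(e)$ on both sides. So $G[V_u]$ and the arms $\alpha(u,e)$ can be enlarged to a piece $F^0$.

If the chain stops, or the clusters $S_s$ have two ends, then all ordinary arms have at most $s$ rays, and Lemma~\ref{pieces} applies. For an infinite chain, the images of $\alpha_0,\alpha_1$ have their ends in $S^{i_n}_{k_n}$, as faithfulness requires. We may thus assume that the chain is infinite and its clusters have infinitely many ends. In particular, $\Sym(t)$ is transitive on $\Col_t$.

\paragraph{The symmetric type.}
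We describe two operations on a standard $t$-arm in $G_{i_n}$, for $t_0\leq t\leq k_n/6$. First, extend it through a standard bundle with a rung. This creates a rung between two of its rays and leaves it standard.

Second, let $0<d<t$. By Lemma~\ref{tripod} there are disjoint $2t$-bundles from an end $x$ to two other ends. Order their rays at $x$ to get the colour $c_{4t}^*$. One bundle has $t$ rays among the first $2t$, and the other has $t$ among the last $2t$. Keep $d$ of the former and $t-d$ of the latter. Extending through them \emph{splits off} the first $d$ rays, and yields two standard arms at distinct ends.

Before each operation we may reorder by any element of $H_t$. In the symmetric type we can therefore create a rung between any two rays and split off any set of rays. Start with one ray for each vertex of $V_{u_m}$, one for each pair $(e,x)$ with $e$ at $u_m$ and $x\in W_e$, and $t_0$ spare rays. Create a rung for each edge of the part, and one between $x$ and each $(e,x)$. Then split off the rays of each edge $e$. This realization is faithful, since every $\Col_t$ is a singleton. The number of rays used here and in the next case depends only on $u_m$. Six times this number is the remaining lower bound on $k_n$ in the definition of a fast sequence.

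\paragraph{The cyclic type.}
Here $S_4$ is not crossed. To see this, use Lemma~\ref{tripod} to get a $4$-bundle from $x$ to $y$ and a disjoint $t_0$-bundle from $x$ to $z$. By connectivity of the ray graph at $x$, we can join a member of the first to a member of the second by a rung and discard their tails at $x$. Do this twice. If $S_4$ were crossed, we could close up the four rays at $y$ in two ways, obtaining $t_0$-bundles from $x$ to $z$ whose tails are matched differently by one transposition. But $H_{t_0}$ contains no transposition.

So each node $u$ of the sequence has a finite diagram, with respect to the frame of Lemma~\ref{dichotomy} and an end $\omega$ of $S_s$. Take an arm $\rho$ of colour $c_s^*$ at $\omega$. By Lemma~\ref{jump} and \eqref{ham}, we can orient the sphere so that $\rho$ is negatively ordered around $\omega$. Every $H_t$ contains the rotations, so all negatively ordered $t$-sub-arms of $\rho$ have colour $c_t^*$. Disjoint arcs between two points of the sphere have opposite cyclic orders at their ends. Linking to $\rho$ thus gives two facts. All positively ordered sub-arms of outer arms with at most $s$ rays are standard. The roots $Q$ of each flap start an arm to $\omega$ of colour $c_{|Q|}^*$ that avoids $K_Q$.

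Choose $m<n$ so that each flap of $u_m$ is simulated in a flap of $u_n$. Using rotations, the two operations above create rungs between any cyclically consecutive rays and split off any cyclic interval. Draw the diagram of $u_m$ on a long cylinder, with the special vertices at distinct heights and all their edges arriving from below. Sweeping this drawing with enough rays, we obtain a model of the diagram in which each special vertex is replaced by a standard arm, ordered by its positive rotation. For a special vertex that stands for an outer arm, keep this arm. For a flap, extend it through the dominating flap of $u_n$ by means of the arm of colour $c_{|Q|}^*$, and insert the rooted model. Inner arms have at most $|Q|$ rays, so this translation preserves their colours. The realization is faithful.

\paragraph{The linear type.}
Let $\alpha$ be an ordinary arm of $F^0$ with $t>s$ rays, belonging to an edge $e$. The cluster $S(e)$ contains the ends of $\alpha,\alpha_0,\alpha_1$, so it has infinitely many ends. By Lemma~\ref{tripod} it has three disjoint $t_0$-bundles from an end $x$ to three other ends. Put their rays at $x$ in standard order.

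Let $B$ be the bundle whose middle member $R$ lies between the middle members of the other two. Let $z$ and $w$ be the ends of the lower and the upper of these two. The bundle $B$ is standard. By Lemma~\ref{jump}, the rays below $R$ form a connected subgraph of the ray graph at $x$, and so do the rays above it. So in $G-R$ the end $z$ is connected to the lower members of $B$, and $w$ to the upper ones.

Extend $\alpha$ through a $t$-bundle from $w$ to $z$, using a cone at $w$ that avoids $B$. This carries a translate of $B$ into the cone of $\alpha$, and its middle member separates $F^0$ from the new end. Repeat inside a cone that avoids this translate, $t$ times in all. We obtain disjoint standard bundles $B_1,\dots,B_t$. Each middle member $R_y$ separates $F^0$ from the final end, and so meets all $t$ extended rays.

Do this for all such arms, inside disjoint cones. Then enlarge $F^0$ to a piece $F$ as follows. Include the extended rays until they have passed all $R_y$. Include the middle portions of the $B_y$, whose tails become ordinary arms. Keep only $s$ rays of the extended arm, as an ordinary arm of weight $t$. All other ordinary arms have weight $0$. For each $y$, also include paths avoiding $R_y$ from $F^0$ to an upper member of $B_y$, and from the terminals of the weighted arm to a lower member.

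Lemma~\ref{pieces} gives $m<n$ and a copy of $F_m$ in $G_{i_n}$. Fix $\alpha$ as above. The weighted arm is sent to an end $\omega'$ of weight at least $t$, so $\omega'$ lies in $S^{i_n}_t$, as does the end of the image of $\alpha_0$. The image of $B_y$ contains a bundle, which is standard because colours are preserved. By Lemma~\ref{jump} and the paths we included, the image of $R_y$ separates $\omega'$ from the image of $F^0$.

Let $Y$ be the image of $F^0$ together with its other arms, their extensions, and the middle members of their bundles. It is connected and avoids the images of the $R_y$. Take a $t$-bundle from $\omega'$ whose other tail lies in the image of $\alpha_0$. Each of its members meets the images of all $R_y$ before it first meets $Y$. Apply Menger's theorem as in Case 2 of Lemma~\ref{pieces}, with the $R_y$ as rings and the extended rays as radial paths. We obtain $t$ disjoint rays to $\omega'$ that start in the branch sets of the terminals of $\alpha$ and otherwise avoid $Y$.

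Doing this for each large ordinary arm in turn gives a copy of $F^0$, with all ends in the required clusters. The arm $\alpha_0$ is unchanged, so Observation~\ref{rigid} shows that the realization is faithful.
\end{proof}

\section{From realizations to well-quasi-ordering}\label{proof}

We now derive a contradiction to Lemma~\ref{chain}.

\begin{proof}[Proof of Theorem~\ref{main}]
Call a node \emph{bad} if, for almost all $j$, it has no faithful realization in $G_j$.

Suppose that the chain stops. A faithful realization of the node of $S^i_{s+1}$ is an embedding of this cluster. So this node is bad for almost all $i$. We can then choose recursively a fast sequence in which no $u_m$ has a faithful realization in a later $G_{i_n}$. It has a subsequence with all parts finite or all parts infinite, contrary to Lemmas~\ref{infnode} and~\ref{finnode}.

So the chain is infinite. If, for every $k\geq s$, almost all $S^i_k$ contained a bad node, the same recursion would give the same contradiction. Hence there is $k\geq s$ such that almost all $S^i_k$ contain no bad node. Fix such an $i$ that is $k$-generic. The nodes of $S^i_k$ form finitely many orbits under $\Gamma_{S^i_k}$. So for almost all $j$, all of them have faithful realizations in $G_j$, and $j$ is generic up to the largest order of an edge in the tree of $G_i$.

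Consider an edge $e$ of order $t$ at a node $u\in S^i_k$. If $t<k$, then $\beta(u,e)$ has the colour of $\alpha(u,e)$. This holds by definition for $t\leq s$, and by Lemma~\ref{determine} otherwise. If $t\geq k$, let $e=uv$, and let $d,d'\in\Col_t$ be the colours of $\beta(u,e)$ and $\beta(v,e)$. As $\alpha(u,e)$ and $\alpha(v,e)$ are joinable, faithfulness gives $d'\iota=(d\iota)^*$ for all $\iota\colon[s]\to[t]$. By Lemma~\ref{determine} we have $d'=d^*$, so the two arms are joinable.

Thus for almost all $i$, the cluster $S^i_k$ embeds in almost all $G_j$. This contradicts Lemma~\ref{chain}.
\end{proof}

\section{Conclusion}

We have shown that Thomas' conjecture holds for locally finite Cayley graphs. The conjecture in \cite{GH} is worded for countable Cayley graphs. If infinite generating sets are allowed, then being a Cayley graph is no restriction for this problem.

\begin{proposition}\label{infgen}
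The Cayley graphs of countable groups, with arbitrary generating sets, are well-quasi-ordered by minors if and only if all countable graphs are.
\end{proposition}
\begin{proof}
Adding a universal vertex to two graphs does not change whether one is a minor of the other \cite{Geo}. So it suffices to consider $2$-connected countable graphs $H$. In the free group on $\{x_v: v\in V(H)\}$, consider the elements $x_u^{-1}x_v$ with $uv\in E(H)$. Let $C(H)$ be the Cayley graph of the subgroup they generate. It is a union of copies of $H$ on sets $\{gx_v:v\in V(H)\}$. The incidence graph between these sets and their vertices is a subgraph of the Cayley tree of the free group. So the copies are the blocks of $C(H)$. If $C(H)$ is a minor of $C(H')$, then $H$ is a minor of a block of $C(H')$, and hence of $H'$.
\end{proof}

It remains open whether Theorem~\ref{main} holds for all locally finite quasi-transitive graphs. The essential use of finite stabilizers is in Lemma~\ref{dual}, where they exclude a cluster with infinitely many ends whose stabilizer fixes one of them.

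\begin{thebibliography}{99}\small
\bibitem{AB} M.~D. Atkinson and R.~Beals. Permuting mechanisms and closed classes of permutations. In \emph{Combinatorics, Computation \& Logic}, Springer, 1999.
\bibitem{Ubi} N.~Bowler, C.~Elbracht, J.~Erde, J.~P. Gollin, K.~Heuer, M.~Pitz, and M.~Teegen. Ubiquity of graphs with nowhere-linear end structure. \emph{J. Graph Theory} 103, 2023.
\bibitem{DSS} C.~Droms, B.~Servatius, and H.~Servatius. The structure of locally finite two-connected graphs. \emph{Electron. J. Combin.} 2, 1995.
\bibitem{EGL} L.~Esperet, U.~Giocanti, and C.~Legrand-Duchesne. The structure of quasi-transitive graphs avoiding a minor with applications to the domino problem. arXiv:2304.01823.
\bibitem{Geo} A.~Georgakopoulos. On better-quasi-ordering under graph minors. arXiv:2510.19285.
\bibitem{GH} A.~Georgakopoulos and M.~Hamann. A full Halin grid theorem. arXiv:2403.05862.
\bibitem{Hal} R.~Halin. A note on Menger's theorem for infinite locally finite graphs. \emph{Abh. Math. Sem. Univ. Hamburg} 40, 1974.
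\bibitem{HLMR} M.~Hamann, F.~Lehner, B.~Miraftab, and T.~R\"uhmann. A Stallings type theorem for quasi-transitive graphs. arXiv:1812.06312.
\bibitem{KTW} K.~Kawarabayashi, R.~Thomas, and P.~Wollan. A new proof of the flat wall theorem. \emph{J. Combin. Theory Ser. B} 129, 2018.
\bibitem{Kriz} I.~K\v{r}\'i\v{z}. Well-quasiordering finite trees with gap-condition. Proof of Harvey Friedman's conjecture. \emph{Ann. of Math.} 130, 1989.
\bibitem{Leh} E.~Lehtonen. Permutation groups arising from pattern involvement. arXiv:1605.05571.
\bibitem{NW} C.~St.~J.~A. Nash-Williams. On well-quasi-ordering infinite trees. \emph{Proc. Cambridge Philos. Soc.} 61, 1965.
\bibitem{RT} R.~B. Richter and C.~Thomassen. 3-connected planar spaces uniquely embed in the sphere. \emph{Trans. Amer. Math. Soc.} 354, 2002.
\bibitem{GM13} N.~Robertson and P.~D. Seymour. Graph minors. XIII. The disjoint paths problem. \emph{J. Combin. Theory Ser. B} 63, 1995.
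\bibitem{GM20} N.~Robertson and P.~D. Seymour. Graph minors. XX. Wagner's conjecture. \emph{J. Combin. Theory Ser. B} 92, 2004.
\bibitem{GM23} N.~Robertson and P.~D. Seymour. Graph minors. XXIII. Nash-Williams' immersion conjecture. \emph{J. Combin. Theory Ser. B} 100, 2010.
\bibitem{Sey} P.~D. Seymour. Disjoint paths in graphs. \emph{Discrete Math.} 29, 1980.
\bibitem{Tho88} R.~Thomas. A counter-example to ``Wagner's conjecture'' for infinite graphs. \emph{Math. Proc. Cambridge Philos. Soc.} 103, 1988.
\bibitem{Tho89} R.~Thomas. Well-quasi-ordering infinite graphs with forbidden finite planar minor. \emph{Trans. Amer. Math. Soc.} 312, 1989.
\bibitem{Tho80} C.~Thomassen. 2-linked graphs. \emph{European J. Combin.} 1, 1980.
\end{thebibliography}

\end{document}
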